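\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathcal L}
\newcommand{\gm}{\mathfrak m}
\newcommand{\gc}{\mathfrak c}
\newcommand{\tX}{\widetilde X}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\reg}{reg}
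\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\id}{id}

\title{Totally invariant subsets of endomorphisms of toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the closed subsets of a complex projective toric variety that are totally invariant under an int-amplified endomorphism. After the finite cover that removes the torsion of the class group, they are the unions of torus orbits, up to an automorphism. On projective space we also replace total invariance by nearly optimal numerical conditions on the preimages under a single morphism.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Our main result is the classification below. We work over $\CC$. Varieties are irreducible, and toric varieties are normal. An endomorphism $f$ of a projective variety is \emph{int-amplified} if $f^*A-A$ is ample for some ample Cartier divisor $A$. A closed subset $Z$ is \emph{totally invariant} if $f^{-1}(Z)=Z$ as sets, and \emph{totally periodic} if it is totally invariant under an iterate of $f$.

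For a projective toric variety $X$ with fan $\Sigma$, let $\nu\colon\tX\to X$ be the finite toric cover obtained by regarding $\Sigma$ as a fan in the lattice spanned by its primitive ray generators. It is an isomorphism exactly when $\Cl(X)$ is torsion-free, for instance when $X$ is smooth or a weighted projective space.

\begin{theorem}\label{thm:main}
Let $X$ be a projective toric variety of dimension $n\ge1$.
\begin{enumerate}
\item For every int-amplified endomorphism $f$ of $X$ there is an automorphism $\sigma$ of $\tX$ such that $\sigma(\nu^{-1}Z)$ is a union of torus orbits for every totally periodic closed subset $Z\subseteq X$.
\item Conversely, if $Z\subseteq X$ is closed and $\sigma(\nu^{-1}Z)$ is a union of torus orbits for some $\sigma\in\Aut(\tX)$, then $Z$ is totally invariant under some int-amplified endomorphism of $X$.
\end{enumerate}
\end{theorem}

For $X=\PP^n$, part (1) is the theorem of Matsuzawa and Yoshikawa \cite[Theorem~1.1]{MY}. We make no assumption on the singularities of $X$, which need not be $\Q$-factorial. The cover $\nu$ cannot be omitted (Example~\ref{ex:torsion}).

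\begin{corollary}\label{cor:count}
In Theorem~\ref{thm:main}(1), the number of totally periodic subvarieties of codimension $r$ is at most the number of $r$-dimensional cones of $\Sigma$, and this bound is attained. If $\Cl(X)$ is torsion-free, these subvarieties are toric. If $X$ is smooth, they are smooth.
\end{corollary}

On $\PP^n$, the conclusion holds without any invariance. We give preimages their reduced structure. The degree of a closed set is the sum of the degrees of its components, and $\reg$ is the Castelnuovo--Mumford regularity of its homogeneous ideal.

\begin{theorem}\label{thm:onestep}
Let $f\colon\PP^n\to\PP^n$ be a morphism given by forms of degree $q\geq1$, and let $Z_1,\dots,Z_t\subsetneq\PP^n$ be subvarieties. Assume that
\begin{enumerate}
\item[(a)] $\deg f^{-1}(Z_i)<q/2+1$ for every $i$, and
\item[(b)] $\reg f^{-1}(\bigcup_{i\in T}Z_i)\le q+1$ for every nonempty $T\subseteq\{1,\dots,t\}$.
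\end{enumerate}
Then in one system of homogeneous coordinates all the $Z_i$ are coordinate subspaces.
\end{theorem}

For $n=1$ this reduces to the Mason--Stothers inequality: three points have at least $q+2$ preimages. For even $q\ge4$, the bound in (b) is optimal, and the bound in (a) is optimal up to an additive constant $2$ (Example~\ref{ex:sharp}).

\begin{corollary}\label{cor:degree}
For all $n,w\geq1$ there is $q_0$ with the following property. If $f$ is as above with $q\ge q_0$, and $Z\subsetneq\PP^n$ is closed with $\deg f^{-1}(Z)\le w$, then $Z$ is a union of coordinate subspaces in suitable coordinates. If each component of $Z$ has dimension $0$, $1$ or $n-1$, as always happens for $n\le3$, then $q\geq 2w-1$ suffices.
\end{corollary}

Applied to a high iterate, the corollary again gives \cite[Theorem~1.1]{MY}. We do not know whether $q_0$ can be taken linear in $w$ for arbitrary $Z$ when $n\ge4$.

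Finiteness of the set of totally periodic subvarieties is due to Dinh and Sibony \cite{DS}, and to Meng and Zhang \cite{MZ20} in the int-amplified setting. Luo and Meng \cite{LM} established the linearity conjecture on $\PP^n$, and their introduction describes its history. Beyond $\PP^n$, Meng and Zhang \cite{MZ19} identified totally invariant divisors as toric boundaries under the additional assumption that the endomorphism is quasi-\'etale on the complement, and Zhong \cite{Zho} bounded the number of totally invariant prime divisors. For smooth toric varieties, Chang and Luo \cite[Theorem~1.4]{CL} bounded the number of totally periodic subvarieties in each codimension in terms of lattice points of an ample polytope. Corollary~\ref{cor:count} gives the exact maximum. They also treated completely ramified points of $\PP^n$ without assuming periodicity \cite[Section~5.1]{CL}.

We now outline the proofs. As in \cite{KT,CL,MY}, the basic tool is the trace, which splits the pullback of differential forms. We lift $f$ to the spectrum of the Cox ring. There the invariant subvarieties are only weighted homogeneous and need not be linear, so neither degree computations nor the linear algebra of subspaces apply directly. We first prove that they are smooth, by showing that all top forms on a resolution extend to the ambient space. Extension of top forms in codimension one is the central step of \cite[Section~3]{MY}; we obtain it everywhere by means of Skoda's theorem. We then straighten the subvarieties simultaneously, one stratum at a time, using forms divisible by the volume form of a stratum. Multiplication by that volume form is an idea from \cite[Section~4]{MY}. The proof of Theorem~\ref{thm:onestep} makes the arguments of \cite{LM} and \cite[Section~4]{MY} quantitative and frees them from iteration.

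\section{Traces of differential forms}

For a dominant generically finite morphism $f\colon X'\to X$ of varieties, the trace of function fields extends to a map $\Tr_f$ on rational $p$-forms. It is linear over $\CC(X)$ and satisfies $\Tr_ff^*=\deg f$. Where $f$ is finite \'etale, it is the sum over the fiber. If $f$ is proper and $X,X'$ are smooth, it preserves regular forms. Restriction of a form to a subvariety will always mean pullback to its smooth locus.

If $f$ is finite surjective and $X$ is normal, then by going-down every component of the preimage of a subvariety $Z$ maps onto $Z$. In particular, a finite endomorphism of a normal variety permutes the components of a totally invariant closed set, and these components are totally periodic.

The three lemmas of this section are standard.

\begin{lemma}\label{lem:trace}
Let $f\colon X'\to X$ be a finite surjective morphism of smooth varieties, $Z\subseteq X$ a subvariety, and $W_i$ the components of $f^{-1}(Z)$. There are rational numbers $m_i>0$ such that, for every regular form $\beta$ on $X'$,
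\[
(\Tr_f\beta)|_Z=\sum_i m_i\Tr_{W_i/Z}(\beta|_{W_i}).
\]
If $f^{-1}(Z)$ is irreducible, the traces divided by the respective degrees commute with restriction.
\end{lemma}

\begin{proof}
Let $h\colon Y\to X$ be a resolution of the normalization of $X$ in a Galois closure of $f$, and let $u_j\colon Y\to X'$ be the $\deg f$ morphisms over $X$. Then $h^*\Tr_f\beta=\sum_ju_j^*\beta$. Choose a subvariety $Z'\subseteq Y$ that is dominant and generically finite over $Z$. Each $u_j$ maps $Z'$ onto some $W_i$. Every $W_i$ occurs, since the points $u_j(y)$ exhaust the fiber of $f$ over $h(y)$. Restrict the identity to $Z'$ and apply $\Tr_{Z'/Z}$. For the last assertion, compute $m_1$ by taking $\beta=1$.
\end{proof}

Let $Z$ be an affine variety and $\mu\colon Y\to Z$ a projective resolution. The module
\[
\omega(Z):=H^0(Y,\omega_Y)
\]
of rational top forms does not depend on $Y$. Traces of finite surjective morphisms preserve these modules. The relative Kawamata--Viehweg theorem says that $H^i(Y,\omega_Y(\lceil D\rceil))=0$ for $i>0$ if $D$ is a $\mu$-nef $\Q$-divisor whose fractional part has simple normal crossing support. It gives the following form of Skoda's theorem (cf.\ \cite[Section~9.6]{Laz}).

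\begin{lemma}\label{lem:skoda}
Let $d=\dim Z\geq1$ and $z\in Z$, and let $\gc$ be an ideal such that $\LL=\gc\OO_Y$ is invertible. Then $d$ general linear combinations $y_1,\dots,y_d$ of generators of $\gc$ generate $\LL$ along $\mu^{-1}(z)$, and
\[
H^0(Y,\omega_Y\otimes\LL^d)_z\subseteq(y_1,\dots,y_d)\,\omega(Z)_z.
\]
In particular, $H^0(Y,\omega_Y\otimes\LL^d)\subseteq\gc\,\omega(Z)$.
\end{lemma}

\begin{proof}
The first assertion holds because $\dim\mu^{-1}(z)<d$. After shrinking $Z$, the Koszul complex
\begin{equation}\label{eq:koszul}
0\to\omega_Y\to(\omega_Y\otimes\LL)^{\oplus d}\to\cdots\to(\omega_Y\otimes\LL^{d-1})^{\oplus d}\to\omega_Y\otimes\LL^d\to0
\end{equation}
is exact. Its terms have no higher cohomology, so it stays exact on global sections.
\end{proof}

\begin{lemma}\label{lem:degree}
Let $M$ be a finitely generated graded module over a positively graded polynomial ring with irrelevant ideal $\gm$. There is an integer $r$ such that, whenever $g_1,\dots,g_c\in\gm$ are homogeneous and $M/(g_1,\dots,g_c)M$ has finite length, this quotient vanishes in degrees greater than $r+\sum_i\deg g_i$.
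\end{lemma}

\begin{proof}
The modules $H^j_\gm(M)$ are Artinian, so they vanish in degrees greater than some $r$. The Koszul complex of $g_1,\dots,g_c$ on $M$ has homology of finite length. Hence the quotient is the zeroth local hypercohomology of this complex. It is therefore filtered by subquotients of sums of the modules $H^{|J|}_\gm(M)(-\sum_{i\in J}\deg g_i)$, where $J\subseteq\{1,\dots,c\}$.
\end{proof}

\section{Smoothness of totally invariant varieties}

This section and the first half of the next treat graded endomorphisms of affine space.

\begin{notation}\label{not:affine}
Let $S=\CC[x_1,\dots,x_s]$ be graded by a lattice $\Gamma$, with each $x_i$ homogeneous. Put $V=\Spec S$ and $\gm=(x_1,\dots,x_s)$. The torus $H=\Spec\CC[\Gamma]$ acts on $V$. Let $F\colon V\to V$ be a finite morphism with $F^*S_a\subseteq S_{\phi(a)}$ for an injective homomorphism $\phi\colon\Gamma\to\Gamma$. Assume that there is a homomorphism $\lambda\colon\Gamma\to\ZZ$ with
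\[
\lambda(\phi(\deg x_i))\ge2\lambda(\deg x_i)>0\qquad(1\le i\le s).
\]
Let $\Gamma_+$ be the set of degrees of nonconstant monomials. Then $\phi(\Gamma_+)\subseteq\Gamma_+$, and
\begin{equation}\label{eq:expand}
\lambda(\phi^k(a))\ge2^k\lambda(a)\ge 2^k\qquad(a\in\Gamma_+,\ k\ge0).
\end{equation}
We grade forms by $\deg dx_i=\deg x_i$. Every nonempty $H$-stable closed set contains the origin, and $F^{-1}(0)=\{0\}$. The iterates of $F$ satisfy the same assumptions.
\end{notation}

The next proposition is modeled on the argument with elements of small order in tight closure theory \cite{HH}.

\begin{proposition}\label{prop:surj}
In Notation~\ref{not:affine}, let $Z$ be an $H$-stable totally invariant subvariety of dimension $d\ge1$, and let $0\ne c\in\CC[Z]$ be homogeneous. For $k\gg0$, the morphism $g=F^k|_Z$ satisfies
\[
\Tr_g(c\,\omega(Z))=\omega(Z).
\]
\end{proposition}

\begin{proof}
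Fix a resolution $Y\to Z$. The normalization $R$ of $\CC[Z]$ is generated by finitely many homogeneous elements of positive $\lambda$-degree. On a smooth projective compactification of $Y$, choose a very ample effective divisor $A$ that bounds their poles. A nonzero homogeneous element of $R$ of $\lambda$-degree $l$ has poles bounded by $lA$. So its multiplicity at any point of $Y$ is at most $l(A^d)$.

Put $\delta=\deg g$, and let $b\in R$ be the norm of $c$ along $g$. By equivariance, $b$ is homogeneous of a degree $a$ with $\phi^k(a)=\delta\deg c$. Since $b$ is integral over $\CC[Z]$, a positive multiple of $a$ lies in $\Gamma_+\cup\{0\}$. Thus $\lambda(a)\le2^{-k}\delta\lambda(\deg c)$ by \eqref{eq:expand}. For $k\gg0$, the divisor
\[
\Delta=\frac d\delta\dv_Y(b)
\]
therefore has multiplicity less than one everywhere, and $(Y,\Delta)$ is klt \cite[Proposition~9.5.13]{Laz}.

Let $h=g\circ u\colon Z'\to Z$ be the normalization of $Z$ in a Galois closure of $g$, with group $G$. Let $\gc\subseteq\CC[Z']$ be generated by the conjugates $\sigma(u^*c)$, $\sigma\in G$. Choose a resolution $Y'\to Z'$ such that $\gc\OO_{Y'}=\OO_{Y'}(-E)$ and $h$ lifts to $h'\colon Y'\to Y$. The product of the $|G|$ conjugates is $h^*b^{|G|/\delta}$, so $h'^*\Delta\ge dE$.

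Let $R_{h'}$ be the ramification divisor. As $(Y,\Delta)$ is klt, all coefficients of $h'^*\Delta-R_{h'}$ are less than one; apply \cite[Proposition~5.20]{KM} to the Stein factorization of $h'$. Since $dE-R_{h'}$ has integer coefficients, we get $R_{h'}\ge dE$.

Now take $\alpha\in\omega(Z)$. Then $h^*\alpha\in H^0(Y',\omega_{Y'}(-dE))$, and Lemma~\ref{lem:skoda} gives
\[
h^*\alpha=\sum_{\sigma\in G}\sigma(u^*c)\beta_\sigma,\qquad\beta_\sigma\in\omega(Z').
\]
Set $\beta=\sum_\sigma\sigma^{-1}(\beta_\sigma)\in\omega(Z')$. Taking traces, we obtain
\[
|G|\alpha=\Tr_h(u^*c\cdot\beta)=\Tr_g(c\Tr_u\beta).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:criterion}
In Notation~\ref{not:affine}, let $Z$ be an $H$-stable subvariety of dimension $d\ge1$. If the restriction $\Omega^d(V)\to\omega(Z)$ is surjective, then $Z$ is smooth.
\end{proposition}

\begin{proof}
The singular locus is $H$-stable, so it suffices to work at the origin. Take a log resolution $Y\to Z$ of $\gm$, and write $\LL=\gm\OO_Y=\OO_Y(-E)$ and $E_0=E_{\mathrm{red}}$. The normalization of $\CC[Z]$ is a positively graded domain, so it has only one point over the origin. Hence $E_0$ is connected. Put
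\[
\omega_j=H^0(Y,\omega_Y\otimes\LL^j),\qquad\omega_j^+=H^0(Y,\omega_Y(E_0)\otimes\LL^j).
\]
Each $dx_i$ is a section of $\Omega^1_Y(\log E_0)\otimes\LL$. So the hypothesis gives the first inclusion in
\[
\omega(Z)\subseteq\omega_d^+\subseteq\omega_{d-1}\subseteq\omega_{d-1}^+\subseteq\cdots\subseteq\omega_1\subseteq\omega_1^+\subseteq\omega_0=\omega(Z),
\]
and all these modules coincide.

For $j\ge1$ and small $\epsilon>0$ we have $E_0-jE=\lceil-(j-\epsilon)E\rceil$. By vanishing, both $\omega_Y\otimes\LL^j$ and $\omega_Y(E_0)\otimes\LL^j$ have no higher cohomology. Thus $\omega_{E_0}\otimes\LL^j$ has no higher cohomology, and its space of sections is $\omega_j^+/\omega_j$. In particular, all of its cohomology vanishes for $1\le j\le d-1$.

Choose $y_1,\dots,y_d\in\gm$ as in Lemma~\ref{lem:skoda}. The exact complex \eqref{eq:koszul}, with $\omega_{E_0}$ in place of $\omega_Y$, now gives
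\[
\omega(Z)/\omega_d=H^0(E_0,\omega_{E_0}\otimes\LL^d)\simeq H^{d-1}(E_0,\omega_{E_0})\simeq\CC.
\]
The last isomorphism is Serre duality on the connected reduced scheme $E_0$. By Lemma~\ref{lem:skoda}, the quotient $\omega(Z)_0/(y_1,\dots,y_d)\omega(Z)_0$ has dimension at most one. So the completion of $\omega(Z)$ at the origin is generated by one element $\xi$ over $P=\CC[[y_1,\dots,y_d]]$.

For $a\in\widehat\OO_{Z,0}$, choose $p\in P$ with $a\xi=p\xi$. The completed module is faithful, because $\omega(Z)$ contains a copy of $\CC[Z]$. Hence $a=p$ in $\widehat\OO_{Z,0}$. This $d$-dimensional ring is thus a quotient of $P$, and so it is regular.
\end{proof}

\begin{theorem}\label{thm:smooth}
In Notation~\ref{not:affine}, every $H$-stable totally invariant subvariety $Z$ is smooth.
\end{theorem}

\begin{proof}
We may assume $d=\dim Z\geq1$. Let $K\subseteq\omega(Z)$ be the image of $\Omega^d(V)$. The quotient $\omega(Z)/K$ is supported on the singular locus, so $c\,\omega(Z)\subseteq K$ for some nonzero homogeneous $c\in\CC[Z]$. Lemma~\ref{lem:trace} shows that $\Tr_g(K)\subseteq K$ for $g=F^k|_Z$. Hence $K=\omega(Z)$ by Proposition~\ref{prop:surj}, and Proposition~\ref{prop:criterion} applies.
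\end{proof}

\section{Totally invariant sets are unions of torus orbits}

We begin with a first-order criterion for smooth subvarieties to be coordinate subspaces in common formal coordinates.

\begin{lemma}\label{lem:straighten}
Let $\mathscr Z$ be a finite family of smooth subvarieties through $v\in V$, with a smallest member $C$. Suppose that near $v$ the intersection of any two members is a union of members, and that the following holds for all $Z\in\mathscr Z$ and $p\ge1$.
\begin{enumerate}
\item[$(*)$] Let $\eta$ be a formal $p$-form on $Z$ at $v$ that restricts to zero on all members $Y\subsetneq Z$, and whose value $\eta(v)$ lies in $\bigwedge^p(T_vZ/T_vC)^*$. Then some $\bar\eta\in\bigwedge^pT_v^*V$ restricts to $\eta(v)$ on $T_vZ$, and to zero on $T_vY$ for all members $Y\not\supseteq Z$.
\end{enumerate}
Then there are formal coordinates at $v$ in which all members are coordinate subspaces. If $v=0$ and the members are $H$-stable, the coordinates can be taken homogeneous.
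\end{lemma}

\begin{proof}
Number the members $C=Z_0,Z_1,\dots$ compatibly with inclusion. Since $C$ is smooth, we can make it a coordinate subspace. Suppose that $Z_0,\dots,Z_{j-1}$ are coordinate subspaces, and use the coordinates to identify the formal germ of $V$ with that of $T_vV$. Put
\[
Z=Z_j,\qquad U=T_vZ,\qquad A=\bigcup_{i<j}Z_i,\qquad A'=A\cap Z.
\]
The set $A'$ is the union of the members strictly contained in $Z$. These are linear, so $A'\subseteq U$. Any linear projection onto $U$ induces an isomorphism $Z\to U$ that is tangent to the identity and fixes $A'$ pointwise. Pulling back by it and using $(*)$, we see the following:
\begin{quote}
every $\eta\in\bigwedge^p(U/C)^*$ that restricts to zero on the components of $A'$ extends to an element of $\bigwedge^pT_v^*V$ that restricts to zero on the components of $A$.
\end{quote}

Write $\langle\,\cdot\,\rangle$ for the linear span. The case $p=1$ gives $U\cap\langle A\rangle=\langle A'\rangle$. So, by changing only the basis vectors outside $\langle A\rangle$, we can make $U$ a coordinate subspace too.

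We claim that $U\cap A=A'$. Otherwise, for some $i<j$, the coordinate subspace $U\cap Z_i$ lies in no component of $A'$. Let $\eta$ be the exterior product of the differentials of the coordinates that vanish on $C$ but not on $U\cap Z_i$. It restricts to zero on each component of $A'$, but not on $U\cap Z_i$. This contradicts the extension property.

Let $\pi$ be the coordinate projection onto $U$, and let $\psi\colon U\to Z$ be the inverse of $\pi|_Z$. The map
\[
\Phi=\id+(\psi-\id)\circ\pi
\]
is tangent to the identity, so it is a formal automorphism. It maps $U$ onto $Z$. It fixes $A$ pointwise, since $\pi(A)=A\cap U=A'$ and $\psi$ fixes $A'$ pointwise. This completes the induction. In the $H$-stable case we choose all bases to consist of eigenvectors, and then $\pi$, $\psi$ and $\Phi$ are equivariant.
\end{proof}

\begin{theorem}\label{thm:affine}
In Notation~\ref{not:affine}, given finitely many $H$-stable totally invariant closed subsets of $V$, there is a $\Gamma$-graded automorphism of $S$ that carries each of them to a union of coordinate subspaces.
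\end{theorem}

\begin{proof}
Let $\mathscr Z$ be the smallest family that contains the components of the given sets and is closed under taking components of intersections. It is finite, and its members are $H$-stable because $H$ is connected. After replacing $F$ by an iterate, they are all totally invariant. They are smooth by Theorem~\ref{thm:smooth}.

We prove that the members through any point $v$ satisfy the conclusion of Lemma~\ref{lem:straighten}, by induction on their number. We may assume that there is at least one. There is then a smallest one, $C$. Let $B$ be the union of the members that do not contain $C$, so that $v\notin B$. A point outside $B\cup C$ lies on fewer members than $v$, and the induction hypothesis applies to it.

Since $C$ is smooth and $H$-stable, there are homogeneous $z_1,\dots,z_c\in\gm$ whose restrictions freely generate $\CC[C]$. Write $dz=dz_1\wedge\dots\wedge dz_c$, with $dz=1$ if $c=0$. Fix a member $Z\ni v$ and $p\ge1$, and define graded $S$-modules
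\begin{align*}
P&=\{\gamma\in\Omega^{c+p}(Z)\mid\gamma|_Y=0\text{ for all members }Y\subsetneq Z\},\\
E&=\{\alpha|_Z\mid\alpha\in\Omega^{c+p}(V),\ \alpha|_Y=0\text{ for all members }Y\not\supseteq Z\}\subseteq P.
\end{align*}
Their formation commutes with localization and completion. Where the members are coordinate subspaces, $P$ and $E$ agree: pull $\gamma$ back by the coordinate projection onto $Z$, which maps each $Y$ into $Y\cap Z$. Hence
\[
D=(P/E)\big/H^0_B(P/E)
\]
is supported on $C$.

Pullback by $F^k$ preserves $P$ and $E$. By Lemma~\ref{lem:trace}, so does the normalized trace $\tau_k$ of $F^k|_Z$. Since $F^{-1}(B)=B$, both maps descend to $D$, and
\begin{equation}\label{eq:split}
\tau_k(F^{k*}\gamma)=\gamma,\qquad\tau_k(F^{k*}g\cdot\gamma)=g\,\tau_k(\gamma)\qquad(g\in S,\ \gamma\in D).
\end{equation}

Set $\Lambda=\deg dz+\Gamma_+$, and let $\gamma\in D$ be homogeneous with degree in $\Lambda$. By \eqref{eq:expand},
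\[
\lambda(\deg F^{k*}\gamma)\ge2^k+\sum_i\lambda(\deg F^{k*}z_i).
\]
The origin is the only common zero of the $F^{k*}z_i$ on $C$. So Lemma~\ref{lem:degree} gives $F^{k*}\gamma\in(F^{k*}z_1,\dots,F^{k*}z_c)D$ for $k\gg0$. Then \eqref{eq:split} yields $\gamma\in\gm D$. By the graded Nakayama lemma, $D$ is generated by homogeneous elements whose degrees are not in $\Lambda$.

Let $N^*$ be the conormal module of $C$ in $Z$, and consider the natural graded $S$-linear map
\[
\rho\colon\Omega^{c+p}(Z)\longrightarrow\Omega^c(C)\otimes\textstyle\bigwedge^pN^*.
\]
Its target is concentrated in degrees belonging to $\Lambda$, since $p\ge1$. Thus $\rho$ kills homogeneous lifts to $P$ of the generators just found. As $v\notin B$, these lifts and $E$ generate $P$ at $v$. We conclude that $\rho(P)=\rho(E)$ at $v$.

Let $\eta$ be as in $(*)$. Then $dz\wedge\eta$ lies in the completion of $P$ at $v$. So there is a formal form $\alpha$ on $V$, restricting to zero on all members $Y\not\supseteq Z$, with $\rho(\alpha|_Z)=\rho(dz\wedge\eta)$. Choose $\theta\in\bigwedge^cT_vC$ with $dz(\theta)=1$, and put
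\[
\bar\eta=\alpha(v)(\theta\wedge\,\cdot\,).
\]
On $T_vZ$ this is $\eta(v)$. It vanishes on $T_vY$ for each member $Y\not\supseteq Z$ through $v$, because $T_vC\subseteq T_vY$. This proves $(*)$, and Lemma~\ref{lem:straighten} completes the induction.

At $v=0$ we obtain homogeneous formal coordinates $x_1',\dots,x_s'$ adapted to all members. As the $\lambda$-grading is positive, they are polynomials and generate $S$, and they define the members globally. They form a homogeneous basis of $\gm/\gm^2$, so we can number them with $\deg x_i'=\deg x_i$. The automorphism $x_i\mapsto x_i'$ has the required property.
\end{proof}

We now pass to toric varieties, using the Cox construction \cite[Chapter~5]{CLS}.

\begin{notation}\label{not:cox}
Let $X$ be as in Theorem~\ref{thm:main}, with torus-invariant prime divisors $D_1,\dots,D_s$. Its Cox ring $S=\CC[x_1,\dots,x_s]$ is graded by $\Cl(X)$, with $\deg x_i=[D_i]$. Nonzero homogeneous polynomials $g$, up to scalars, correspond to effective Weil divisors $\dv g$. Rational functions on $X$ are the fractions of degree zero.

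Put $\Gamma=\Cl(X)/\mathrm{torsion}=\Cl(\tX)$. With its $\Gamma$-grading, $S$ is the Cox ring of $\tX$, and there is a good quotient $\pi\colon V\setminus B\to\tX$ by $H$. The set $B$ is the common zero locus of the polynomials of degree $a$, for any ample Cartier class $a$ on $X$ or on $\tX$.
\end{notation}

Descriptions of morphisms in Cox coordinates are well known (see \cite{BB}). We need the following version.

\begin{lemma}\label{lem:lift}
Let $f$ be an int-amplified endomorphism of $X$. After replacing $f$ by an iterate, there is $F$ as in Notation~\ref{not:affine} such that $F^{-1}(B)=B$ and $\nu\pi F=f\nu\pi$ on $V\setminus B$.
\end{lemma}

\begin{proof}
In this proof, $S_a$ refers to the grading by $\Cl(X)$. Let $A$ be an ample Cartier divisor with $f^*A-A$ ample. Then $f^*A$ is ample, so $f$ is finite and Weil divisors can be pulled back. Since $f_*f^*=\deg f$, the induced map $\phi$ on $\Gamma$ is injective.

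Choose $F_i\in S$ with $\dv F_i=f^*D_i$. The character lattice $M$ of the torus of $X$ consists of the $m\in\ZZ^s$ with $\deg x^m=0$. For $m\in M$, the rational functions $f^*(x^m)$ and $\prod_iF_i^{m_i}$ have the same divisor. Their ratio defines a homomorphism $M\to\CC^*$, which extends to $\ZZ^s$. After rescaling the $F_i$, the ratio is therefore $1$. Then $F=(F_1,\dots,F_s)$ induces $f^*$ on $\CC(X)$, and $F^*S_a\subseteq S_{f^*a}$.

Let $g\in S_{f^*a}$, and choose a Laurent monomial $x^b$ of degree $a$, with divisor $D$. The rational function $g/F^*x^b$ has poles bounded by $f^*D$. So the $j$-th coefficient of its characteristic polynomial over $f^*\CC(X)$ is the pullback of a function with poles bounded by $jD$. This gives
\begin{equation}\label{eq:integral}
g^\delta+F^*(e_1)g^{\delta-1}+\dots+F^*(e_\delta)=0,\qquad e_j\in S_{ja},\quad\delta=\deg f.
\end{equation}
The image of $f^*$ has finite index in $\Cl(X)$, so \eqref{eq:integral} applies to a power of each $x_i$. Hence $F$ is finite. For $a=[A]$, equation \eqref{eq:integral} gives $F^{-1}(B)\subseteq B$, and $F^*S_a\subseteq S_{f^*a}$ gives $F(B)\subseteq B$. The morphisms $\nu\pi F$ and $f\nu\pi$ on $V\setminus B$ agree on function fields, so they are equal.

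Put $\lambda(D)=(D\cdot A^{n-1})$, so that $\lambda(D_i)\geq1$. It remains to show that $\lambda(f^{k*}D_i)\to\infty$. Choose $\epsilon>0$ such that $f^*A-(1+\epsilon)A$ is ample. With $A_k=f^{k*}A$, the class $A_k-(1+\epsilon)^kA$ is nef. Choose $l$ such that each $lA-D_j$ is linearly equivalent to an effective divisor. Write $f^{k*}D_i\sim\sum_jb_jD_j$ with $b_j\ge0$, and put $|b|=\sum_jb_j$. Then
\[
\delta^k\lambda(D_i)=(f^{k*}D_i\cdot A_k^{n-1})\le l|b|(A\cdot A_k^{n-1})\le l|b|(1+\epsilon)^{-k}\delta^k(A^n).
\]
Therefore $\lambda(f^{k*}D_i)\ge|b|\ge(1+\epsilon)^k/(l(A^n))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:count}]
Let $Z_1,\dots,Z_t$ be totally periodic subvarieties. Replace $f$ by an iterate such that they are totally invariant and Lemma~\ref{lem:lift} applies. The closed sets $B\cup(\nu\pi)^{-1}(Z_i)$ are $H$-stable and totally invariant under $F$. Theorem~\ref{thm:affine} gives a $\Gamma$-graded automorphism that carries them to unions of coordinate subspaces. It preserves $B$, which is the zero locus of a graded piece of $S$. So it descends to $\sigma\in\Aut(\tX)$, and each $\sigma(\nu^{-1}Z_i)$ is a union of torus orbits.

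If the $Z_i$ are distinct of codimension $r$, the sets $\sigma(\nu^{-1}Z_i)$ are unions of orbit closures of codimension $r$ with no component in common. Hence $t$ is at most the number of $r$-dimensional cones. In particular there are finitely many totally periodic subvarieties, and we may take the $Z_i$ to be all of them. This proves (1). The toric power maps attain the bound. Orbit closures are toric, and they are smooth when $X$ is. So the corollary follows.

For (2), write $X=\tX/G$ with $G$ finite abelian of order $m$. The identity component $P$ of the stabilizer of $\nu^{-1}Z$ in $\Aut(\tX)$ is a linear algebraic group normalized by $G$. It contains a conjugate of the big torus, which is a maximal torus of $P$. By Borel and Serre \cite[Th\'eor\`eme~1]{BS}, a finite abelian subgroup of a compact Lie group normalizes a maximal torus. Apply this to a maximal compact subgroup of $PG$ containing $G$, and take Zariski closures. We obtain a maximal torus $T$ of $P$ normalized by $G$. Maximal tori of $P$ are conjugate, so $\tX$ is a toric variety under $T$, and $\nu^{-1}Z$ is a union of $T$-orbits.

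Identify the open orbit with $T$. The action of $G$ has the form $g(t)=a_g\cdot{}^gt$, with $a_{gh}=a_g\cdot{}^ga_h$. The element $b=\prod_ha_h$ satisfies $a_g^m=b/{}^gb$. Moving the base point to an $m$-th root of $b$, we arrange that $a_g^m=1$ for all $g$. The toric endomorphism $t\mapsto t^{m+1}$ of $\tX$ then commutes with $G$. It descends to an endomorphism $f$ of $X$ with $f^{-1}(Z)=Z$ and $f^*A\equiv(m+1)A$ for ample $A$.
\end{proof}

\section{Preimages under a single morphism of projective space}

Throughout this section, $f\colon\PP^n\to\PP^n$ is given by forms of degree $q\ge1$. The proof of the first proposition is an effective, dual version of the residue argument of Luo and Meng \cite{LM}.

\begin{proposition}\label{prop:linear}
If $Z\subsetneq\PP^n$ is a subvariety of degree $e$, then
\[
\deg f^{-1}(Z)\ge1+q\Bigl(1-\frac1e\Bigr).
\]
\end{proposition}

\begin{proof}
We may assume $e\geq2$, so $d=\dim Z\ge1$. Put $W=f^{-1}(Z)$, $w=\deg W$ and $k=q-w+1$. Suppose for a contradiction that $k>q/e$. Let $Y$ be a resolution of a component $W_1$ of $W$, and let $g\colon Y\to Z$ be induced by $f$. Twists on $Y$ refer to $\OO_{W_1}(1)$.

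In general coordinates on the source, $(x_0:\dots:x_{d+1})$ maps $W$ birationally onto a reduced hypersurface $(P=0)$ of degree $w$, with $P$ monic in $x_{d+1}$. The form $c=\partial P/\partial x_{d+1}$ has degree $w-1$ and is nonzero on $W_1$. Let $\Theta$ be the standard generator of $\omega_{\PP^d}(d+1)$, in the coordinates $x_0,\dots,x_d$.

Take $\gamma\in H^0(Y,\omega_Y((d-1)q+k))$. Write $\gamma=\varphi\Theta$, where $\varphi$ is a homogeneous rational function on the cone over $W_1$, and extend $\varphi$ by zero to the other components of the cone over $W$. The trace of $x_{d+1}^j\gamma$ along $Y\to\PP^d$ is regular for all $j\geq0$. So the traces of $x_{d+1}^j\varphi$ to $\CC(x_0,\dots,x_d)$ are polynomials. By Lagrange interpolation, the polynomial
\[
Q(T)=\Tr\Bigl(\varphi\,\frac{P(x_0,\dots,x_d,T)}{T-x_{d+1}}\Bigr)\in\CC[x_0,\dots,x_d][T]
\]
satisfies $Q(x_{d+1})=c\varphi$ on the cone over $W$. Thus $\beta=Q(x_{d+1})\Theta\in H^0(\PP^n,\Omega^d(qd))$ restricts to $c\gamma$ on $W_1$ and to zero on the other components. Since $\Tr_f\beta\in H^0(\PP^n,\Omega^d(d))=0$, Lemma~\ref{lem:trace} gives
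\begin{equation}\label{eq:zero}
\Tr_g(c\gamma)=0\qquad\text{for all }\gamma\in H^0(Y,\omega_Y((d-1)q+k)).
\end{equation}

The preimages under $g$ of $d-1$ general hyperplanes cut out a smooth connected curve $C\subseteq Y$. As $k>0$, adjunction and Kawamata--Viehweg vanishing, applied to one hyperplane at a time, show that
\[
H^0(Y,\omega_Y((d-1)q+k))\longrightarrow H^0(C,\omega_C(k))
\]
is surjective. One more general hyperplane cuts out on $C$ a reduced divisor consisting of $e$ fibers of $g$. Over these, $g$ is finite \'etale and $c$ does not vanish. Let $\Pi$ be one of these fibers. Then
\[
\deg\Pi=\frac qe\deg\OO_C(1)<k\deg\OO_C(1),
\]
so $H^1(C,\omega_C(k)(-\Pi))=0$. Consequently some $\gamma$ vanishes at all points of $\Pi$ but one. For this $\gamma$, the form $\Tr_g(c\gamma)$ is nonzero at $g(\Pi)$, contrary to \eqref{eq:zero}.
\end{proof}

Call subspaces $U_1,\dots,U_t$ of a finite-dimensional vector space $V$ a \emph{coordinate family} if each is spanned by a subset of one basis. For $J\subseteq\{1,\dots,t\}$ put $U_J=\bigcap_{i\in J}U_i$, with $U_\emptyset=V$. For disjoint $T,T'$, let $K(T,T')$ be the alternating complex whose term in homological degree $j$ is $\bigoplus_{J\subseteq T,\,|J|=j}U_{J\cup T'}$. The following criterion is known; compare \cite[Chapter~1, Section~7]{PP}.

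\begin{lemma}\label{lem:family}
If $H_j(K(T,\emptyset))=0$ for all $T$ and all $j\ge1$, then $U_1,\dots,U_t$ is a coordinate family.
\end{lemma}

\begin{proof}
For $i\notin T\cup T'$, the complex $K(T\cup\{i\},T')$ is the cone of $K(T,T'\cup\{i\})\to K(T,T')$. By induction on $|T'|$, all $K(T,T')$ have homology only in degree zero. Their dimensions $h(T,T')$ satisfy
\[
h(T,T')=h(T,T'\cup\{i\})+h(T\cup\{i\},T').
\]
Hence $\dim V=\sum_Jh(J^c,J)$, where $J^c$ is the complementary index set. Choose a complement $E_J$ of $\sum_{i\notin J}U_{J\cup\{i\}}$ in $U_J$; it has dimension $h(J^c,J)$. Descending induction gives $U_J=\sum_{J'\supseteq J}E_{J'}$. Counting dimensions, we find $V=\bigoplus_JE_J$ and $U_i=\bigoplus_{J\ni i}E_J$.
\end{proof}

\begin{proposition}\label{prop:reg}
Let $Z_i=\PP(U_i)$, $1\le i\le t$, be linear subspaces of $\PP^n=\PP(V)$. If the $U_i$ are not a coordinate family, then $\reg f^{-1}(\bigcup_{i\in T}Z_i)\ge q+2$ for some $T$.
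\end{proposition}

\begin{proof}
Choose $T$ minimal such that $(U_i)_{i\in T}$ is not a coordinate family, and consider the alternating complex
\begin{equation}\label{eq:cech}
\CC[V]\to\bigoplus_{i\in T}\CC[U_i]\to\bigoplus_{i<i'\text{ in }T}\CC[U_i\cap U_{i'}]\to\cdots.
\end{equation}
Its part of degree one is dual to $K(T,\emptyset)$. For a coordinate family, the analogous complex resolves the ideal of the union, as one checks monomial by monomial. By minimality, the higher cohomology of \eqref{eq:cech} is therefore supported on $C=U_T$. By minimality and Lemma~\ref{lem:family}, its $j$-th cohomology is nonzero in degree one for some $j\ge1$.

Write $V=C\oplus V'$, and let $z_1,\dots,z_c$ be coordinates on $C$. The ideal of $\bigcup_{i\in T}U_i$ is $I=I'\otimes\CC[z]$, where $I'$ is the ideal of $\bigcup_{i\in T}(U_i\cap V')$. The complex \eqref{eq:cech} is the corresponding complex on $V'$ tensored with $\CC[z]$. The latter has no higher cohomology in degree zero, and on $\PP(V')$ it resolves the sheaf $\mathcal I'$ associated with $I'$. Since $\OO(1)$ has no higher cohomology on linear subspaces, we get $H^j(\PP(V'),\mathcal I'(1))\ne0$. The K\"unneth formula for local cohomology then gives
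\[
H^{c+j+1}_\gm(I\,dz)_1\ne0,\qquad dz=dz_1\wedge\dots\wedge dz_c,\quad\deg dz=c.
\]

Let $F\colon V\to V$ lift $f$, and let $J$ be the radical ideal of $F^{-1}(\bigcup_{i\in T}U_i)$. For $\beta\in J\Omega^c(V)$, the form $\Tr_F\beta$ restricts to zero on each $U_i$, $i\in T$, by Lemma~\ref{lem:trace}. As the $\partial/\partial z_l$ are tangent to these subspaces, the coefficient of $dz$ in $\Tr_F\beta$ lies in $I$. So the pullback
\[
I\,dz\longrightarrow F_*(J\Omega^c(V))
\]
is split injective. It multiplies degrees by $q$, and $J\Omega^c(V)$ is a sum of copies of $J(-c)$. Hence $H^{c+j+1}_\gm(J)_{q-c}\ne0$, and $\reg J\ge q+j+1\ge q+2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:onestep}]
By (a) and Proposition~\ref{prop:linear}, each $Z_i$ has degree one and so is linear. By (b) and Proposition~\ref{prop:reg}, their cones form a coordinate family.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:degree}]
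Apply Theorem~\ref{thm:onestep} to the components of $Z$. Condition (a) holds for $q\ge2w-1$. Each set in (b) is a union of components of $f^{-1}(Z)$, so it has degree at most $w$. It is therefore cut out set-theoretically by forms of degree $w$, and it is the reduction of a fiber of a family of finite type that depends only on $n$ and $w$. After stratifying the base, the reduced fibers form flat families. So their regularity is bounded in terms of $n$ and $w$, which proves the first assertion.

For the second, it suffices to check that the regularity is at most the degree. This holds for a point, and for an integral curve by \cite[Theorem~1.1]{GLP}. If two closed subschemes meet in a finite set, the regularity of the product of their ideal sheaves is at most the sum of the regularities \cite{Sid}. The same follows for the intersection of the ideal sheaves, which contains the product with finite-length quotient. This handles all sets of dimension at most one. Finally, adding a hypersurface that contains none of their components multiplies the ideal by its equation.
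\end{proof}

\section{Examples}

\begin{example}\label{ex:torsion}
Let $G=\ZZ/3$ act on $\PP^2$ by cyclic permutation of the coordinates. The action is diagonalizable with isolated fixed points. So $X=\PP^2/G$ is toric, and the quotient map is $\nu$. The map $(x_0^2:x_1^2:x_2^2)$ commutes with $G$ and descends to an int-amplified endomorphism of $X$. The image of the triangle $(x_0x_1x_2=0)$ is a totally invariant irreducible curve. It has a node, since $G$ permutes the three vertices freely. Thus it is not an orbit closure for any toric structure on $X$.
\end{example}

\begin{example}\label{ex:sharp}
Let $q\ge4$ be even, and put $u_i=x_i^{q/2}$. For $n\ge2$, take
\[
f=\bigl((u_1+u_2)^2:(u_0+u_2)^2:(u_0+u_1)^2:x_3^q:\dots:x_n^q\bigr).
\]
The irreducible quadric $y_0^2+y_1^2+y_2^2-2(y_0y_1+y_1y_2+y_0y_2)$ pulls back to
\[
-16\,u_0u_1u_2(u_0+u_1+u_2).
\]
Its reduced preimage has degree and regularity $q/2+3\le q+1$. So condition (a) of Theorem~\ref{thm:onestep} cannot be weakened to $\deg f^{-1}(Z_i)\le q/2+3$.

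For $n\ge1$, take instead
\[
f=\bigl((u_0+u_1)^2:(u_0-u_1)^2:x_2^q:\dots:x_n^q\bigr).
\]
The hyperplanes $(y_0=0)$, $(y_1=0)$ and $(y_0=y_1)$ are not simultaneously coordinate subspaces. Their preimages have degrees $q/2$, $q/2$ and $2$, so (a) holds. The union of the preimages has regularity $q+2$. So the bound in (b) cannot be increased.
\end{example}

\end{document}
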